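\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Fractional Lane--Emden equation in arbitrary open sets]{A necessary and sufficient Liouville condition for the fractional Lane--Emden equation in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,1)$ and $N>2\alpha$. We determine all open sets $\Omega\subset\R^N$ and all $p>0$ for which
$$(-\Delta)^\alpha u\ge u^p\quad\text{in }\Omega,\qquad u\ge0\quad\text{in }\R^N$$
has only the trivial very weak solution. No assumption is made on $\Omega$. The answer changes its nature at $p=1+\frac{2\alpha}N$. Below this exponent it is given, for $p\ne1$, by an explicit condition on the Riesz capacity of the complement. Above it, it is the divergence of a one-dimensional integral of the harmonic measure. The two borderline exponents are also settled. As applications, we characterize by a Wiener-type condition the sets in which nonexistence holds for all $p<\frac N{N-2\alpha}$, and we find the exact nonexistence interval in paraboloids.
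\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha\in(0,1)$, $N>2\alpha$, and let $\Omega$ be any nonempty open subset of $\R^N$. We ask for which $p>0$ there are nontrivial nonnegative solutions of
\begin{equation}\label{P}
(-\Delta)^\alpha u=u^p+\nu\quad\text{in }\Omega,\qquad u=g\quad\text{in }\R^N\setminus\Omega,
\end{equation}
where $\nu\ge0$ is a Radon measure in $\Omega$, $g\ge0$, and
$$(-\Delta)^\alpha u(x)=c_{N,\alpha}\,{\rm P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2\alpha}}\,dy .$$

H. Chen \cite[Theorem 1.1]{Ch} proved, for $C^2$ domains, that \eqref{P} has no solution with $\nu\neq0$ in two situations: when $\Omega$ contains the exterior of a ball and $p<\frac N{N-2\alpha}$, and when $\Omega$ contains a half space and $p<\frac{N+\alpha}{N-\alpha}$. Sharp results are now available in several model domains. For the whole space we refer to Felmer and Quaas \cite{FQ} and, with general nonlinearities, to Jleli and Samet \cite{JS}. Birindelli, Du and Galise \cite{BDG} treated the half space, including the critical exponent. Nornberg, dos Prazeres and Quaas \cite{NPQ} found critical exponents in cones, and Biswas and Quaas \cite{BQ} recently did so for the fractional $p$-Laplacian. For the Laplacian in cones, see \cite{KLM}. All these domains are invariant under dilations, at least near infinity.

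In another direction, Kalton and Verbitsky \cite{KV}, Brezis and Cabr\'e \cite{BC}, and Grigor'yan and Verbitsky \cite{GV} reduced solvability for $p>1$ to a pointwise inequality for an iterated Green potential. This inequality has led to volume criteria on manifolds and graphs \cite{GSV,GHS,GHHS,Cg}. To our knowledge it has not been turned into a condition on a general open set for the fractional Laplacian, and no necessary and sufficient geometric condition was known for $p<1$. We give such conditions here.

Put $\jb x=1+|x|$, $J(x)=\jb x^{-N-2\alpha}$ and $L^1_J=L^1(\R^N,J\,dx)$. \emph{A very weak solution of \eqref{P} is a function $0\le u\in L^1_J$ with $u^p\in L^1_{\rm loc}(\Omega)$, equal to $g$ a.e.\ outside $\Omega$, such that
$$\int_{\R^N}u\,(-\Delta)^\alpha\xi\,dx=\int_\Omega u^p\xi\,dx+\int_\Omega\xi\,d\nu,\qquad\forall\,\xi\in C_c^\infty(\Omega).$$}
This is the notion of \cite{Ch}, except that $u^p\in L^1_{\rm loc}(\R^N)$ is required there; the solutions that we construct satisfy this too. A \emph{supersolution} is a very weak solution for some $\nu\ge0$ and $g\ge0$. We say that $(\Omega,p)$ has the \emph{Liouville property} if every supersolution vanishes a.e.\ in $\R^N$. In that case \eqref{P} has no solution unless $\nu=0$ and $g=0$.

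Three quantities attached to $\Omega$ enter the answer. Let $\Capa$ be the capacity associated with the Riesz kernel $|x|^{2\alpha-N}$. For $x\in\Omega$ set
$$\theta(x,r)=\frac{\Capa(\overline{B_r(x)}\setminus\Omega)}{\Capa(\overline{B_r(x)})},\qquad
\rho(x)=\sup\Big\{r\in\big(0,\tfrac12\jb x\big):\ \theta(x,r)<\tfrac12\Big\}.$$
The \emph{capacitary radius} $\rho$ is a pointwise version of the capacitary inradius of Maz'ya and Shubin \cite{MS}; see \cite{BT} for the fractional case. It is positive and lower semicontinuous in $\Omega$. Next, let $\omega(x,r)$ be the harmonic measure of $\R^N\setminus B_r(x)$ for $(-\Delta)^\alpha$ in $\Omega\cap B_r(x)$, evaluated at $x$. We fix any $x_0\in\Omega$ and write $\omega(r)=\omega(x_0,r)$. Finally,
$$\lambda_1(\Omega)=\inf\Big\{\int\xi\,(-\Delta)^\alpha\xi\,dx:\ \xi\in C_c^\infty(\Omega),\ \|\xi\|_{L^2}=1\Big\}.$$

\begin{theorem}\label{T1}
Let $\Omega\subset\R^N$ be a nonempty open set, $N>2\alpha$, $p>0$ and $p_F=1+\frac{2\alpha}N$. Then $(\Omega,p)$ has the Liouville property if and only if one of the following holds.
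\begin{itemize}
\item[$(i)$] $0<p<1$ and $\displaystyle\int_\Omega\frac{\rho(x)^{2\alpha/(1-p)}}{\jb x^{N+2\alpha}}\,dx=\infty$.
\item[$(ii)$] $p=1$ and $\lambda_1(\Omega)<1$.
\item[$(iii)$] $1<p<p_F$ and $\displaystyle\sup_{x\in\Omega}\frac{\rho(x)^{2\alpha p}}{\jb x^{(N+2\alpha)(p-1)}}=\infty$.
\item[$(iv)$] $p=p_F$ and $\displaystyle\|V\|_{L^\infty(\Omega)}+\int_\Omega V\rho^{2\alpha}J\,dx=\infty$, where $V(x)=\Big(\dfrac{\omega(\jb x)}{\jb x^{N}}\Big)^{p-1}\rho(x)^{2\alpha p}$.
\item[$(v)$] $p>p_F$ and $\displaystyle\int_1^\infty\omega(r)^{p-1}\,r^{N-(N-2\alpha)p}\,\frac{dr}r=\infty$.
\end{itemize}
\end{theorem}

Case $(ii)$ is an instance of the Allegretto--Piepenbrink principle. For the other cases, the proof in \cite{Ch}, which improves a power lower bound step by step, is not available, since the Green function need not behave like a power. We use instead a two-sided estimate of the Green function that holds in every open set (Proposition \ref{green}). It is a short consequence of the factorization theorem of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} and may be known to specialists; for Lipschitz and $\kappa$-fat sets compare \cite{Ja,BGR}. It reduces the problem to the size of local mean exit times, which we then compare with $\rho$ and $\omega$.

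The first consequence is a formula for the critical exponent. Let
$$\beta=\liminf_{r\to\infty}\frac{-\log\omega(r)}{\log r},\qquad p_\beta=\frac{N+\beta}{N+\beta-2\alpha}.$$

\begin{corollary}\label{C1}
We have $\beta\in[0,2\alpha]$, and the Liouville property fails for $p>p_\beta$. If $\beta<2\alpha$, it holds for all $0<p<p_\beta$.
\end{corollary}

Next we identify all the sets that satisfy the conclusion of \cite[Theorem 1.1$(i)$]{Ch}. Let $\Theta(R)=\int_1^R\theta(x_0,r)\frac{dr}r$. This function is bounded when $\R^N\setminus\Omega$ is bounded.

\begin{corollary}\label{C2}
The Liouville property holds for every $p\in(0,\frac N{N-2\alpha})$ if and only if
$$\liminf_{R\to\infty}\frac{\Theta(R)}{\log R}=0 .$$
Moreover, there are $0<c_0\le C_0$, depending only on $N$ and $\alpha$, such that at $p=\frac N{N-2\alpha}$ it holds if $\Theta(R)\le c_0\log\log R$ for all large $R$, and fails if $\Theta(R)\ge C_0\log\log R$ for all large $R$.
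\end{corollary}

By \cite[Theorem 3.2]{BB}, every nonempty open cone $\Gamma$ with vertex $0$ carries a locally bounded function $M_\Gamma\ge0$, $M_\Gamma\not\equiv0$, which vanishes outside $\Gamma$, is the integral of itself against the harmonic measure of each bounded open subset of $\Gamma$, and is homogeneous of a degree $\beta_\Gamma\in[0,2\alpha)$. For a half space, $\beta_\Gamma=\alpha$.

\begin{corollary}\label{C3}
$(a)$ In an open cone $\Gamma$, the Liouville property holds if and only if $0<p\le\frac{N+\beta_\Gamma}{N+\beta_\Gamma-2\alpha}$. In this range it holds in every open set containing a translate of $\Gamma$.

$(b)$ Let $N\ge2$ and $0<\gamma<1$. In the paraboloid $\{(x',x_N):x_N>0,\ |x'|<x_N^\gamma\}$, it holds if and only if
$$1-\frac{2\alpha\gamma}{2\alpha+(N-1)(1-\gamma)}\ \le\ p\ <\ \frac{N+2\alpha}{N+2\alpha(1-\gamma)} .$$
\end{corollary}

Part $(a)$ contains \cite[Theorem 1.1$(ii)$]{Ch} and overlaps with \cite{BDG,NPQ,BQ}. Part $(b)$ shows two effects that do not occur in cones: supersolutions reappear for small $p>0$, and they exist at the upper critical exponent.

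When the Liouville property fails, problem \eqref{P} can be solved for a large class of data.

\begin{theorem}\label{T2}
Assume that $p\ne1$ and that none of the conditions of Theorem \ref{T1} holds.

$(a)$ If $p<1$, then \eqref{P} has a very weak solution for every pair $(\nu,g)$ for which the linear problem, without the term $u^p$, has a nonnegative one.

$(b)$ Let $p>1$. Let $\nu$ have compact support in $\Omega$, and also a bounded density if $p\ge\frac N{N-2\alpha}$. Let $g$ be bounded, with compact (possibly empty) support in $\R^N\setminus\overline\Omega$. Then \eqref{P} with data $(k\nu,kg)$ has a very weak solution for all small $k>0$.
\end{theorem}

Thus for $p\neq1$ the conditions of Theorem \ref{T1} are also equivalent to the statement considered in \cite{Ch}, that \eqref{P} has no solution with $\nu\ne0$. For $p=1$ the two formulations can differ only when $\lambda_1(\Omega)=1$, where the supersolution that we find may have $\nu=0$. In the half space, a small Dirac mass is admissible for $\frac{N+\alpha}{N-\alpha}<p<\frac N{N-2\alpha}$. The endpoint $\frac{N+\alpha}{N-\alpha}$, which is included in the existence statement \cite[Theorem 1.2]{Ch}, has to be removed from it, in agreement with \cite{BDG}.

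Section 2 contains the linear estimates. In Section 3 we prove nonexistence, and in Section 4 we construct solutions, which completes the proofs of both theorems. The corollaries are proved in Section 5.

\section{Preliminary}

We write $L=(-\Delta)^\alpha$, $\Omega_r(x)=\Omega\cap B_r(x)$ and $J_{x,r}(y)=(r+|y-x|)^{-N-2\alpha}$. The notation $A\approx B$ means $cA\le B\le CA$. Up to and including Lemma \ref{fat}, the positive constants $c,C$ depend only on $N$ and $\alpha$. Afterwards they may depend on $\Omega$, $x_0$, the exponents and other fixed data, but not on variable points, radii or indices.

Let $(X_t)$ be the stable process generated by $-L$. For an open set $U$, let $\sigma_U=\inf\{t\ge0:X_t\notin U\}$, and let $\pi^x_U$ be the harmonic measure, that is, the law of $X_{\sigma_U}$ for the process started at $x$. Let $G_U$ be the Green function, extended by zero outside $U\times U$, and put
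$$\G_U[\mu](x)=\int G_U(x,y)\,d\mu(y),\qquad s_U=\G_U[1].$$
We omit the subscript in $G_U$ and $\G_U$ when $U=\Omega$.

The following facts are standard; see \cite[Section 2]{BKK} and \cite{La}. The kernel $G_U$ is symmetric, and it is positive and continuous on $U\times U$ with values in $(0,\infty]$. It increases with $U$ and is continuous along increasing unions. We have $G_{\R^N}(x,y)=c|x-y|^{2\alpha-N}$ and $s_{B_r(x)}(y)=c(r^2-|y-x|^2)_+^\alpha$. The norm of $\G$ on $L^2(\Omega)$ is $1/\lambda_1(\Omega)$, and $\G[L\xi]=\xi$ for $\xi\in C_c^\infty(\Omega)$. If $U\subset\Omega$ is open and $f\ge0$, then
\begin{equation}\label{markov}
\G[f](x)=\G_U[f](x)+\int\G[f]\,d\pi_U^x,\qquad x\in U,
\end{equation}
and the same holds when $f$ is a Dirac mass at a point of $\Omega\setminus\partial U$. If $x\in U\subset B_r(x)$, the Ikeda--Watanabe formula gives
\begin{equation}\label{IW}
\pi_U^x(dy)\ge c\,s_U(x)\,|y-x|^{-N-2\alpha}\,dy\qquad\text{on }\R^N\setminus B_r(x).
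\end{equation}

The only deep result that we use is the following form of the uniform boundary Harnack principle. Let $x\in U\subset B=B_r(x)$, and let $v\ge0$ satisfy $\int_{\R^N\setminus B}v\,d\pi^z_U\le v(z)$ for all $z\in U$. Then
\begin{equation}\label{BKK}
\int_{\R^N\setminus B}v\,d\pi_U^x\le C\,s_U(x)\int_{\R^N}v\,J_{x,r}\,dy .
\end{equation}
This is the upper bound in \cite[Lemma 7]{BKK}, rescaled and applied to the Poisson integral in $U$ of $v1_{\R^N\setminus B}$, which is at most $v$. We shall also use the elementary bounds
\begin{equation}\label{Jint}
\int J_{x,r}\,dy=Cr^{-2\alpha},\qquad \G_{\R^N}[J_{x,r}]\le Cr^{-N}.
\end{equation}

\subsection{Comparison principles}

\begin{lemma}\label{comp}
$(a)$ If $0\le u\in L^1_J$, $0\le f\in L^1_{\rm loc}(\Omega)$ and $Lu\ge f$ in $\mathcal D'(\Omega)$, then $u\ge\G[f]$ a.e.

$(b)$ If $\mu\ge0$ is a Radon measure in $\Omega$ and $\G[\mu]\in L^1_J$, then $L\G[\mu]=\mu$ in $\mathcal D'(\Omega)$.

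$(c)$ Let $h$ be a positive constant or the Green potential of a nonnegative function. If $f\ge0$ and $\G[f]\le h$ on $\{f>0\}$, then $\G[f]\le h$ in $\Omega$.
\end{lemma}

\begin{proof}
$(a)$ Let $D\Subset\Omega$ be open, and let $u_\epsilon,f_\epsilon$ be mollifications with $\epsilon$ small, so that $Lu_\epsilon\ge f_\epsilon$ in $D$. Take $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline D$. Then $L(\chi u_\epsilon)\ge Lu_\epsilon$ in $D$. By Dynkin's formula,
$$u_\epsilon(x)=\G_D[L(\chi u_\epsilon)](x)+\int\chi u_\epsilon\,d\pi^x_D\ge\G_D[f_\epsilon](x),\qquad x\in D.$$
Let $\epsilon\to0$, using Fatou's lemma, and then let $D\uparrow\Omega$.

$(b)$ For a test function $\xi$, the function $|L\xi|/J$ is bounded. Fubini's theorem therefore gives $\int\G[\mu]L\xi\,dx=\int\G[L\xi]\,d\mu=\int\xi\,d\mu$.

$(c)$ Let $K\subset\{f>0\}\cap\Omega$ be compact and $U=\Omega\setminus K$. For $x\in U$, \eqref{markov} gives
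$$\G[f1_K](x)=\int_K\G[f1_K]\,d\pi_U^x\le\int_Kh\,d\pi_U^x\le h(x).$$
On $K$ the bound $\G[f1_K]\le h$ holds by assumption. Now let $K$ exhaust $\{f>0\}\cap\Omega$ up to a null set.
\end{proof}

\subsection{The Green function of an open set}

For $x\in\Omega$ put $T(x,r)=s_{\Omega_r(x)}(x)$. Comparison with balls gives
\begin{equation}\label{Tball}
c\min\{r,\operatorname{dist}(x,\R^N\setminus\Omega)\}^{2\alpha}\le T(x,r)\le Cr^{2\alpha}.
\end{equation}
By \eqref{IW}, and by \eqref{BKK} with $v=1$,
\begin{equation}\label{Tom}
\omega(x,r)\approx r^{-2\alpha}T(x,r).
\end{equation}
Here $\omega(x,r)$ is the probability of the event $\mathcal E_r=\{X_{\sigma_{\Omega_r(x)}}\notin B_r(x)\}$. If $\mathcal E_r$ fails, the process leaves $\Omega$ before it leaves $B_r(x)$, and then $\mathcal E_R$ fails for all $R>r$. So $\omega(x,\cdot)$ is nonincreasing, and \eqref{Tom} yields
\begin{equation}\label{doub}
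T(x,r)\le T(x,R)\le C(R/r)^{2\alpha}\,T(x,r),\qquad 0<r\le R.
\end{equation}

\begin{lemma}\label{key}
Let $x\in\Omega$, $r>0$ and $v=\G[\mu]$, where $\mu$ is a nonnegative function or a Dirac mass at a point of $\Omega\setminus\overline{B_r(x)}$. Then
$$v(x)\approx\G_{\Omega_r(x)}[\mu](x)+T(x,r)\int v\,J_{x,r}\,dy .$$
\end{lemma}

\begin{proof}
Since $v=0$ outside $\Omega$, the upper bound follows from \eqref{markov} and \eqref{BKK}. For the lower bound, note first that $v\ge\G_{\Omega_r(x)}[\mu]$. For $0<t\le r$, \eqref{markov}, \eqref{IW} and \eqref{doub} give
$$v(x)\ge c\,(t/r)^{2\alpha}\,T(x,r)\int_{|y-x|\ge t}v(y)\,|y-x|^{-N-2\alpha}\,dy .$$
The choice $t=r$ controls the integral of $vJ_{x,r}$ outside $B_r(x)$. The choice $t=2^{-j}r$ gives
$$T(x,r)\,r^{-N-2\alpha}\int_{t\le|y-x|<2t}v\,dy\le C\,2^{-jN}v(x),$$
and summing over $j\ge1$ controls the integral over $B_r(x)$.
\end{proof}

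\begin{proposition}\label{green}
For every open set $\Omega$ and all distinct $x,y\in\Omega$,
\begin{equation}\label{G}
G(x,y)\approx\frac{T(x,|x-y|)\,T(y,|x-y|)}{|x-y|^{N+2\alpha}} .
\end{equation}
Moreover,
\begin{equation}\label{Gball}
\G[1_{B_r(x)}](x)\approx T(x,r),
\end{equation}
and, for $x,z\in\Omega$ with $|x-z|\le r\le R$,
\begin{equation}\label{ratio}
\frac{T(x,R)}{T(x,r)}\approx\frac{T(z,R)}{T(z,r)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $r=|x-y|$ and $\phi=J_{y,r}$, so that $\phi\approx J_{x,r/2}$. Lemma \ref{key} at $x$, with radius $r/2$ and $\mu=\delta_y$, gives $G(x,y)\approx T(x,r)\,\G[\phi](y)$. Lemma \ref{key} at $y$, with radius $r$ and $\mu=\phi$, gives
$$\G[\phi](y)\approx T(y,r)\Big(r^{-N-2\alpha}+\int\phi\,\G[\phi]\Big).$$
The last integral is at most $Cr^{-N-2\alpha}$ by \eqref{Jint}. This proves \eqref{G}.

Estimate \eqref{Gball} follows from Lemma \ref{key}, \eqref{Jint} and the bound $\G[1_{B_r(x)}]\le Cr^{2\alpha}$.

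For \eqref{ratio}, let $D=\Omega_{3R}(x)$. By \eqref{doub}, $s_D(\zeta)\approx T(\zeta,R)$ for $\zeta\in\{x,z\}$. Lemma \ref{key}, applied in $D$ with $\mu=1$, gives
$$s_D(\zeta)\approx T(\zeta,r)\Big(1+\int s_D\,J_{\zeta,r}\Big).$$
It remains to note that $J_{x,r}\approx J_{z,r}$.
\end{proof}

\subsection{Capacity and exit times}

For a compact set $K$, let $\mu_K$ be its equilibrium measure, normalized so that its mass is $\Capa(K)$. Let $e_K(y)$ be the probability that the process started at $y$ ever lies in $K$. Then $\G_{\R^N}[\mu_K]\le1$, and $e_K=\G_{\R^N}[\mu_K]$ outside $K$ and a.e.\ on $K$. The equilibrium measure of a closed ball of radius $r$ is absolutely continuous and has mass $cr^{N-2\alpha}$. See \cite{BG,La}.

The next lemma is an estimate of Wiener--Maz'ya type. For related results at finite boundary points see \cite{KLW}.

\begin{lemma}\label{wiener}
For $x\in\Omega$ and $r>0$,
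$$\omega(x,4r)\le(1-c\,\theta(x,r))\,\omega(x,r),\qquad \omega(x,2r)\ge e^{-C\theta(x,2r)}\,\omega(x,r).$$
\end{lemma}

\begin{proof}
Let $K=\overline{B_r(x)}\setminus\Omega$ and $D=B_{4r}(x)$. By \eqref{IW} and \eqref{Tom}, with probability at least $c\,\omega(x,r)$ the process leaves $\Omega_r(x)$ by landing at a point $y$ with $r<|y-x|<2r$. Starting from such a point, it reaches $K$ before leaving $D$ with probability at least
$$e_K(y)-\int e_K\,d\pi_D^y=\G_D[\mu_K](y)\ge c\,r^{2\alpha-N}\Capa(K)=c'\theta(x,r).$$
Here we used \eqref{G} and \eqref{Tball} for the ball $D$. When both things happen, $\mathcal E_r$ occurs and $\mathcal E_{4r}$ does not. The first inequality follows by the strong Markov property.

Now let $K=\overline{B_{2r}(x)}\setminus\Omega$. On $\mathcal E_r\setminus\mathcal E_{2r}$ the process lies in $K$ at some time $t\ge\sigma_{\Omega_r(x)}$. By the strong Markov property, \eqref{BKK} with $v=e_K$, Fubini's theorem and \eqref{Jint},
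\begin{align*}
\omega(x,r)-\omega(x,2r)&\le\int_{\R^N\setminus B_r(x)}e_K\,d\pi^x_{\Omega_r(x)}\le CT(x,r)\int e_KJ_{x,r}\\
&\le CT(x,r)\,r^{-N}\Capa(K)\le C\,\omega(x,r)\,\theta(x,2r).
\end{align*}
Also $\omega(x,2r)\ge c\,\omega(x,r)$, by \eqref{Tom} and \eqref{doub}. These two bounds give the second inequality.
\end{proof}

\begin{lemma}\label{fat}
If $\theta(x,r)<\frac12$, then $s_{\Omega_r(x)}\ge cr^{2\alpha}$ on a set of measure at least $cr^N$.
\end{lemma}

\begin{proof}
By translation and scaling we may take $x=0$ and $r=1$. Let $K=\overline{B_1(0)}\setminus\Omega$, and let $\mu$ be the equilibrium measure of $\overline{B_1(0)}$. Then
\begin{equation}\label{capmu}
\int e_K\,d\mu=\int\G_{\R^N}[\mu]\,d\mu_K\le\Capa(K),
\end{equation}
which is less than $\frac12\mu(\R^N)$. Hence $\mu\{e_K<\frac34\}\ge\frac13\mu(\R^N)$. Since $\mu$ is a fixed absolutely continuous measure, there is $\delta=\delta(N,\alpha)>0$ such that the set $E=B_{1-\delta}(0)\cap\{e_K<\frac34\}$ has Lebesgue measure at least $\delta$. If $y\in E$, then $y\in\Omega$ and $\omega(y,\delta)\ge1-e_K(y)>\frac14$. By \eqref{Tom}, $s_{\Omega_1(0)}(y)\ge T(y,\delta)\ge c$.
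\end{proof}

From now on,
$$\tau(x)=T(x,\jb x),\qquad x\in\Omega.$$
The functions $\tau$ and $\rho^{2\alpha}$ are not pointwise comparable in general, but they have comparable weighted norms.

\begin{lemma}\label{taurho}
Let $1<q\le\infty$. Let $a$ be a positive Borel function on $\R^N$ such that $a(x)\le Ca(y)$ whenever $\frac12\jb x\le\jb y\le2\jb x$. Then
$$\|a\tau\|_{L^q(\Omega)}\approx\|a\rho^{2\alpha}\|_{L^q(\Omega)}.$$
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. If $r<\frac12\jb x$ and $y\in\Omega_r(x)$, then $\Omega_r(x)\subset\Omega_{2\jb y}(y)$, so $s_{\Omega_r(x)}(y)\le C\tau(y)$. Lemma \ref{fat} therefore gives $a\rho^{2\alpha}\le C\mathcal M(a\tau1_\Omega)$ in $\Omega$. This proves one inequality.

For the other, fix $k\ge0$ and put $D_k=\{x\in\Omega:2^{k-1}<\jb x<2^{k+2}\}$ and $s=s_{D_k}$. Then $s\le C2^{2\alpha k}$, and $s\in L^q$. Let $n$ be a positive integer, $x\in D_k$ and $r=2\cdot4^n\rho(x)$.

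If $r\ge\frac12\jb x$, then $s(x)\le Cr^{2\alpha}$. Otherwise $\theta(x,t)\ge\frac12$ for $\rho(x)<t\le r$, and Lemma \ref{wiener} gives $\omega(x,r)\le(1-\frac c2)^n$. By Lemma \ref{key} in $D_k$, \eqref{Tball} and \eqref{Tom},
$$s(x)\le CT(x,r)\Big(1+\int s\,J_{x,r}\Big)\le Cr^{2\alpha}+C\,\omega(x,r)\,\mathcal Ms(x).$$
In both cases
$$s\le C_n\,\rho^{2\alpha}+C\big(1-\tfrac c2\big)^n\mathcal Ms\quad\text{in }D_k,$$
with $C$ independent of $n$ and $k$. Since $\mathcal M$ is bounded on $L^q$, we can choose $n=n(N,\alpha,q)$ so that the last term is absorbed. Thus $\|s\|_{L^q}\le C\|\rho^{2\alpha}\|_{L^q(D_k)}$.

If $2^k\le\jb x<2^{k+1}$, then $\Omega_{\jb x/2}(x)\subset D_k$, so $\tau(x)\le Cs(x)$. The weight $a$ is comparable to a constant on each $D_k$, and the sets $D_k$ have bounded overlap. Taking $\ell^q$ norms in $k$ finishes the proof.
\end{proof}

\subsection{Estimates at infinity}

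Set
$$\Phi(r)=T(x_0,r)\approx r^{2\alpha}\omega(r),\qquad \ell(x)=\Phi(\jb x),\qquad m=\tau\ell J,\qquad M=\tau/\ell .$$
By \eqref{Tball}, $c\le\ell\le C\jb x^{2\alpha}$, the function $m$ is bounded, and $m\approx M\approx1$ on compact subsets of $\Omega$. By \eqref{doub}, all powers of $\ell$ and $J$, and their products, are admissible weights in Lemma \ref{taurho}. The functions $m$ and $M$ play the roles of the Green function with a fixed pole and of the Martin kernel at infinity.

\begin{lemma}\label{inf}
Let $x,y\in\Omega$.
\begin{itemize}
\item[$(a)$] If $|y|\le|x|$, then $G(x,y)\ge c\,m(x)M(y)$.
\item[$(b)$] If $|x-y|\ge\frac12\jb x$, then $G(x,y)\le C\,m(x)M(y)$.
\item[$(c)$] If $y$ lies in a fixed compact set $K\subset\Omega$, then $G(x,y)\approx m(x)(1+|x-y|^{2\alpha-N})$. In particular $\G[f]\approx m$ for every bounded $f\ge0$, $f\ne0$, with compact support in $\Omega$.
\item[$(d)$] $\G[J]\le Cm$.
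\end{itemize}
\end{lemma}

\begin{proof}
We have $|x-x_0|\le\jb{x_0}\jb x$. Hence \eqref{ratio} and \eqref{doub} give $T(x,R)\approx M(x)\Phi(R)$ for $R\ge\jb x$. Take $R=\max\{\jb x,\jb y\}$ and put
$$Q=T(x,R)\,T(y,R)\,R^{-N-2\alpha}\approx M(x)M(y)\,\Phi(R)^2R^{-N-2\alpha}.$$
Since $|x-y|\le2R$ and $4\alpha<N+2\alpha$, \eqref{G} and \eqref{doub} show that $G(x,y)\ge cQ$. They also show that $G(x,y)\approx Q$ when $|x-y|\approx R$.

If $R\approx\jb x$, then $Q\approx m(x)M(y)$, which gives $(a)$. In general $\Phi(R)^2R^{-N-2\alpha}\le C\ell(x)^2J(x)$ by \eqref{doub}, so $Q\le Cm(x)M(y)$. This gives $(b)$, because there $|x-y|\ge R/3$.

For $(c)$, let $\delta=\min\{1,\frac12\operatorname{dist}(K,\R^N\setminus\Omega)\}$. If $|x-y|<\delta$, then $m(x)\approx1$, and $G(x,y)\approx|x-y|^{2\alpha-N}$ by \eqref{G} and \eqref{Tball}. Otherwise $|x-y|\approx R\approx\jb x$, so $G(x,y)\approx m(x)M(y)\approx m(x)$.

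For $(d)$, take a ball $B\Subset\Omega$ and $0\le\xi\in C_c^\infty(B)$, $\xi\ne0$. Then $L\xi\le C1_B-cJ$ in $\R^N$. Hence $0\le\xi=\G[L\xi]\le C\G[1_B]-c\,\G[J]$, and $(c)$ applies.
\end{proof}

For $k\ge0$ put
$$A_k=\{x\in\Omega:2^k\le\jb x<2^{k+1}\},\qquad t_k=\int_{A_k}\tau J,\qquad \Psi_k=1+\sum_{j<k}\int_{A_j}m .$$

\begin{lemma}\label{growth}
We have $t_k\le C$, $\Psi_k\approx\Phi(2^k)$ and $\Psi_{k+1}-\Psi_k\approx t_k\Psi_k$. In particular, $\Phi$ is bounded if and only if $\int_\Omega\tau J<\infty$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Tball}. By \eqref{Gball} and Lemma \ref{inf}$(c)$ with $K=\{x_0\}$, we have $\Phi(R)\approx1+\int_{\Omega_R(x_0)}m$ for $R\ge1$. Together with \eqref{doub}, this gives $\Psi_k\approx\Phi(2^k)$. Hence $m\approx\Psi_k\tau J$ on $A_k$, and the remaining claims follow.
\end{proof}

\section{Nonexistence}

We work with the following condition, in which $W=m^{p-1}\tau=(\ell J)^{p-1}\tau^p$:
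\begin{equation}\tag{$S_p$}
\begin{cases}
\int_\Omega\tau^{1/(1-p)}J<\infty&\text{if }0<p<1,\\[1mm]
\lambda_1(\Omega)\ge1&\text{if }p=1,\\[1mm]
W\in L^\infty(\Omega)\ \text{ and }\ \int_\Omega W\tau J<\infty&\text{if }p>1.
\end{cases}
\end{equation}
Note that $W\tau J=m^pM$.

\subsection{A necessary condition for existence}

The pointwise bounds \eqref{low} and \eqref{test} below are known in general settings \cite{BK,BC,KV,GV}. We include short proofs, without sharp constants.

\begin{proposition}\label{nec}
If there is a nontrivial supersolution, then $(S_p)$ holds.
\end{proposition}

\begin{proof}
Let $u$ be a nontrivial supersolution. It cannot vanish a.e.\ in $\Omega$, since then $\int uL\xi<0$ for every nonzero test function $\xi\ge0$. Put $f=u^p1_\Omega$ and $v=\G[f]$. Then $v$ is positive and lower semicontinuous in $\Omega$. By Lemma \ref{comp}$(a)$, $v\le u$ a.e. Therefore $v\in L^1_J$ and $f\ge v^p$ a.e.

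\emph{Case 1: $0<p<1$.} The sets $E_j=\{x\in\Omega:2^{j-1}<v\le2^j\}$, $j\in\mathbb Z$, cover $\Omega$ up to a null set. By Lemma \ref{comp}$(c)$, $\G[f1_{E_j}]\le\min\{v,2^j\}$. Since $f\ge2^{(j-1)p}$ a.e.\ on $E_j$,
\begin{equation}\label{low}
\tau\le\G[1]\le\sum_{j\in\mathbb Z}2^{-(j-1)p}\min\{v,2^j\}\le Cv^{1-p}.
\end{equation}
As $v\in L^1_J$, condition $(S_p)$ follows.

\emph{Case 2: $p=1$.} Here $\G[v]\le\G[f]=v$, and $0<v<\infty$ a.e.\ in $\Omega$. By Schur's test, the norm of $\G$ on $L^2(\Omega)$ is at most $1$.

\emph{Case 3: $p>1$.} On a ball $B\Subset\Omega$ we have $f\ge c$ a.e. Thus $v\ge h:=c\,\G[1_B]$, and $h\approx m$. Let $E_j=\{x\in\Omega:2^jh\le v<2^{j+1}h\}$ for $j\ge0$. Lemma \ref{comp}$(c)$ gives $\G[f1_{E_j}]\le2^{j+1}h$, while $f\ge2^{jp}h^p$ a.e.\ on $E_j$. Hence $\G[h^p]\le\sum_{j\ge0}2^{j+1-jp}h$, that is,
\begin{equation}\label{test}
\G[m^p]\le Cm\quad\text{in }\Omega .
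\end{equation}

By \eqref{test} and Lemma \ref{inf}$(a)$, $\int_{\Omega\cap\{|y|\le|x|\}}m^pM\,dy\le C$ for every $x\in\Omega$. Letting $|x|\uparrow\sup_{z\in\Omega}|z|$, we obtain $\int_\Omega W\tau J<\infty$.

To bound $W$, fix $x\in\Omega$ and put $U=\Omega_{\jb x/2}(x)$. By \eqref{doub}, $s_U(x)\approx\tau(x)$ and $m\ge c\,\ell(x)J(x)\,s_U$ in $U$. Let $\lambda=s_U(x)/2$. Lemma \ref{comp}$(c)$ in $U$ gives $\G_U[1_{\{s_U\le\lambda\}}]\le\lambda$. Therefore $\G_U[1_{\{s_U>\lambda\}}](x)\ge\lambda$, and so $\G_U[s_U^p](x)\ge\lambda^{p+1}$. It follows that
$$\G[m^p](x)\ge c\,(\ell(x)J(x))^p\,\tau(x)^{p+1}=c\,W(x)m(x).$$
By \eqref{test}, $W\le C$.
\end{proof}

\subsection{Geometric form of the condition}

\begin{proposition}\label{geo}
Condition $(S_p)$ fails if and only if one of the conditions $(i)$--$(v)$ of Theorem \ref{T1} holds.
\end{proposition}

\begin{proof}
For $p=1$ there is nothing to prove. For $0<p<1$, apply Lemma \ref{taurho} with $q=\frac1{1-p}$ and $a=J^{1-p}$.

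\emph{Case 1: $p=p_F$.} We have $\ell J\approx\omega(\jb x)\jb x^{-N}$. Apply Lemma \ref{taurho} with $q=\infty$ and $a^p=(\ell J)^{p-1}$, and then with $q=p+1$ and $a^{p+1}=(\ell J)^{p-1}J$. This gives $\|W\|_{L^\infty}\approx\|V\|_{L^\infty}$ and $\int_\Omega W\tau J\approx\int_\Omega V\rho^{2\alpha}J$.

\emph{Case 2: $1<p<p_F$.} By Lemma \ref{taurho} and the lower semicontinuity of $\rho$, the supremum in $(iii)$ is finite if and only if
\begin{equation}\label{thin}
\tau(x)\le C\jb x^{(N+2\alpha)(p-1)/p}\quad\text{a.e.\ in }\Omega .
\end{equation}
Since $\ell\ge c$, condition $(S_p)$ implies \eqref{thin}. Conversely, assume \eqref{thin}. Its exponent is less than $2\alpha$, because $p<p_F$. Hence $\int_\Omega\tau J<\infty$, and $\ell$ is bounded by Lemma \ref{growth}. Then $W\in L^\infty(\Omega)$ by \eqref{thin}, and $(S_p)$ follows.

\emph{Case 3: $p>p_F$.} Put $\eta=Np-N-2\alpha>0$ and $b_k=2^{-k\eta}\Psi_k^{p-1}$. Since $\Psi_k\approx2^{2\alpha k}\omega(2^k)$, the integral in $(v)$ is finite if and only if $\sum b_k<\infty$. On $A_k$ we have
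$$W\approx b_k\,(2^{-2\alpha k}\tau)^p\le Cb_k .$$
Since $t_k\le C$, the convergence of $\sum b_k$ implies $(S_p)$.

Conversely, assume $(S_p)$. As $|A_k|\le C2^{kN}$, H\"older's inequality gives
$$\int_{A_k}W\tau J\approx b_k\,2^{-kN}\int_{A_k}(2^{-2\alpha k}\tau)^{p+1}\ge c\,b_k\,t_k^{p+1}.$$
So $\sum b_kt_k^{p+1}<\infty$. By Lemma \ref{growth}, $b_{k+1}\le2^{-\eta}(1+Ct_k)^{p-1}b_k$. Choose $\epsilon>0$ with $(1+C\epsilon)^{p-1}\le2^{\eta/2}$. Considering separately $t_k\le\epsilon$ and $\epsilon<t_k\le C$, we find
$$b_{k+1}\le2^{-\eta/2}\,b_k+C\,b_k\,t_k^{p+1}.$$
Summing over $k\le n$ shows that the partial sums of $\sum b_k$ are bounded.
\end{proof}

By Propositions \ref{nec} and \ref{geo}, each of the conditions $(i)$--$(v)$ implies the Liouville property.

\section{Existence}

Throughout this section we assume that none of the conditions $(i)$--$(v)$ holds. By Proposition \ref{geo}, this means that $(S_p)$ holds.

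\begin{lemma}\label{iter}
Let $p>1$, let $\nu$ be as in Theorem \ref{T2}$(b)$, and put $Z=m+\G[\nu]$. Then $\G[Z^p]\le CZ$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and let $B=B_{\jb x/2}(x)$. We have $m^p=W\ell J\le C\ell(x)J(x)$ a.e.\ in $\Omega\cap B$. By \eqref{Gball} and Lemma \ref{inf}$(b)$,
$$\G[m^p](x)\le C\ell(x)J(x)\,\G[1_B](x)+Cm(x)\int_\Omega m^pM\le Cm(x).$$
If $\nu$ has a bounded density, then $Z\approx m$ by Lemma \ref{inf}$(c)$, and we are done.

Otherwise $\kappa:=(N-2\alpha)p<N$. Choose $\delta>0$ smaller than the distance from $\operatorname{supp}\nu$ to $\R^N\setminus\Omega$. For $z\in\operatorname{supp}\nu$, Lemma \ref{inf}$(c)$ gives
$$G(y,z)^p\le Cm(y)^p+C|y-z|^{-\kappa}1_{B_\delta(z)}(y).$$
Splitting the integral according to whether $|x-y|\ge\frac12|x-z|$ or not, we also have
$$\int_{B_\delta(z)}\big(1+|x-y|^{2\alpha-N}\big)|y-z|^{-\kappa}\,dy\le C\big(1+|x-z|^{2\alpha-N}\big).$$
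Now use Lemma \ref{inf}$(c)$ on the closed $\delta$-neighborhood of $\operatorname{supp}\nu$. We obtain
$$\G[G(\cdot,z)^p](x)\le Cm(x)\big(1+|x-z|^{2\alpha-N}\big)\le CG(x,z).$$
By Jensen's inequality, $\G[\nu]^p\le\nu(\Omega)^{p-1}\int G(\cdot,z)^p\,d\nu(z)$. Hence $\G[\G[\nu]^p]\le C\G[\nu]$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.} Let $h\ge0$ solve the linear problem with the prescribed data, and define
$$u_0=h,\qquad u_{n+1}=h+\G[u_n^p].$$
This sequence increases. If it is bounded in $L^1_J$, its limit satisfies $u=h+\G[u^p]$. Then $u^p\in L^1_{\rm loc}(\Omega)$, because $G$ is positive and continuous, and $u$ is a very weak solution by Lemma \ref{comp}$(b)$. So it suffices to bound the sequence.

$(a)$ By $(S_p)$ and H\"older's inequality, $\int_\Omega\tau J<\infty$. Thus $\ell$ is bounded by Lemma \ref{growth}, and Lemma \ref{inf}$(d)$ gives $\G[J]\le C\tau J$. For $v\ge0$, the symmetry of $G$ and H\"older's inequality yield
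$$\|\G[v^p]\|_{L^1_J}=\int_\Omega v^p\,\G[J]\le C\Big(\int_\Omega\tau^{1/(1-p)}J\Big)^{1-p}\|v\|_{L^1_J}^p .$$
Hence $\|u_{n+1}\|_{L^1_J}\le\|h\|_{L^1_J}+C\|u_n\|_{L^1_J}^p$. Since $p<1$, the sequence is bounded.

$(b)$ Extend $g$ by zero to $\Omega$. In $\Omega$ we have $Lg=-\psi$, where
$$0\le\psi(x)=c_{N,\alpha}\int g(y)\,|x-y|^{-N-2\alpha}\,dy\le CJ(x).$$
By Lemmas \ref{comp}$(b)$ and \ref{inf}$(d)$, the function $h=k(g+\G[\nu]+\G[\psi])$ solves the linear problem with data $(k\nu,kg)$, and $h\le C_1kZ$ in $\Omega$. Let $C_2$ be the constant in Lemma \ref{iter}. For small $k$ we have $C_2(2C_1k)^p\le C_1k$, and then $u_n\le2C_1kZ$ in $\Omega$ by induction. Finally $Z\le C+\G_{\R^N}[\nu]$. This function belongs to $L^1_J$, and also to $L^p_{\rm loc}(\R^N)$ by the assumptions on $\nu$. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{T1}.} In view of Section 3, it remains to find a nontrivial supersolution under $(S_p)$. Fix a ball $B\Subset\Omega$. For $p\ne1$, apply Theorem \ref{T2} with $g=0$ and $\nu=1_B\,dx$.

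Let $p=1$, so that $\G$ has norm at most $1$ on $L^2(\Omega)$. For $0<t<1$ put
$$f_t=\sum_{n\ge0}t^n\G^n[1_B]\in L^2(\Omega),\qquad v_t=\G[f_t].$$
Then $f_t=1_B+tv_t$, so $v_t\ge t\,\G[v_t]$. Moreover $0<\|v_t\|_{L^1_J}<\infty$. Let $u_t=v_t/\|v_t\|_{L^1_J}$. Since $J_{x,\jb x}(y)\ge cJ(x)J(y)$, Lemma \ref{key} gives $u_t\ge c\,\tau J$ in $\Omega$, with $c$ independent of $t$.

Put $u=\liminf_{n\to\infty}u_{1-1/n}$. Then $u>0$ in $\Omega$, and Fatou's lemma gives $u\in L^1_J$ and $\G[u]\le u$. The function $v=\G[u]$ is positive in $\Omega$, belongs to $L^1_J$, and satisfies $Lv=u\ge v$ in $\mathcal D'(\Omega)$. So $v$ is a nontrivial supersolution. If $\lambda_1(\Omega)>1$, we may take $t=1$, and $v_1$ solves \eqref{P} with $\nu=1_B\,dx$ and $g=0$. \hfill$\Box$

\section{Critical exponents in particular domains}

We use two monotonicity properties. First, a supersolution in $\Omega$ is a supersolution in every open subset, so the Liouville property passes to larger sets. Second, $m$ is bounded, so $(S_p)$ implies $(S_{p'})$ when $1<p<p'$. Thus if the Liouville property fails for some $p>1$, it fails for all larger exponents.

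\medskip

\noindent{\bf Proof of Corollary \ref{C1}.} Since $\omega\le1$ and $\Phi$ is nondecreasing, $0\le\beta\le2\alpha$. Hence $p_\beta\ge p_F$, with equality only for $\beta=2\alpha$. Observe that
$$N-(N-2\alpha)p-\beta(p-1)=(N+\beta-2\alpha)(p_\beta-p).$$
If $p>p_\beta$, the integral in $(v)$ converges, because $\omega(r)\le r^{-\beta+o(1)}$.

Now let $\beta<2\alpha$, and choose $r_n\to\infty$ with $\omega(r_n)=r_n^{-\beta+o(1)}$. If $p_F<p<p_\beta$, the integral in $(v)$ over $(r_n/2,r_n)$ tends to infinity, since $\omega$ is nonincreasing. By monotonicity in $p$, the Liouville property holds for $1<p<p_\beta$.

Furthermore $\Phi(r_n)\to\infty$, so $\int_\Omega\tau J=\infty$ by Lemma \ref{growth}. By H\"older's inequality, $(S_p)$ fails for $0<p<1$. Also $\tau\notin L^\infty(\Omega)$, so $\rho$ is unbounded by Lemma \ref{taurho}. Lemma \ref{fat} then provides balls $B$ of arbitrarily large radius $r$ with $\int_B\G[1_B]\ge cr^{2\alpha}|B|$. Hence $\lambda_1(\Omega)=0$, which settles $p=1$. \hfill$\Box$

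\medskip

\noindent{\bf Proof of Corollary \ref{C2}.} Put $\theta_j=\theta(x_0,2^j)$. Iterating Lemma \ref{wiener}, separately along even and odd indices for the upper bound, we get
$$\omega(2^k)\ge\omega(1)\exp\Big(-C\sum_{j=1}^k\theta_j\Big),\qquad \omega(2^{k+2})^2\le\omega(2^{k+2})\,\omega(2^{k+1})\le\exp\Big(-c\sum_{j=0}^k\theta_j\Big).$$
We have $\theta\le1$, and $\theta(x_0,r)\le2^{N-2\alpha}\theta(x_0,r')$ for $r\le r'\le2r$. So the sums can be replaced by integrals:
\begin{equation}\label{omTh}
c\,e^{-C_1\Theta(R)}\le\omega(R)\le C\,e^{-c_1\Theta(R)},\qquad R\ge1,
\end{equation}
where $c_1\le C_1$ depend only on $N$ and $\alpha$. Therefore $\beta=0$ if and only if $\liminf_{R\to\infty}\Theta(R)/\log R=0$. The first assertion now follows from Corollary \ref{C1}, since $p_\beta\le\frac N{N-2\alpha}$ with equality only for $\beta=0$.

At $p=\frac N{N-2\alpha}>p_F$, condition $(v)$ reads $\int_1^\infty\omega(r)^{2\alpha/(N-2\alpha)}\frac{dr}r=\infty$. By \eqref{omTh}, we may take $c_0=\frac{N-2\alpha}{2\alpha C_1}$ and $C_0=\frac{N-2\alpha}{\alpha c_1}$. \hfill$\Box$

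\medskip

\noindent{\bf Proof of Corollary \ref{C3}.} $(a)$ Let $\Omega=\Gamma$. Apply \eqref{IW} and \eqref{BKK} with $U=\Omega_r(x_0)$ and $v=M_\Gamma$. By homogeneity,
$$M_\Gamma(x_0)\approx T(x_0,r)\,r^{\beta_\Gamma-2\alpha}\quad\text{for large }r.$$
Thus $\omega(r)\approx r^{-\beta_\Gamma}$ and $\beta=\beta_\Gamma<2\alpha$. Corollary \ref{C1} covers $p\ne p_\beta$. At $p=p_\beta>p_F$, the integral in $(v)$ diverges like $\int^\infty dr/r$. The last claim follows from translation invariance and monotonicity in the domain.

$(b)$ Let $x\in\Omega$ and $r<\frac12\jb x$. The paraboloid occupies at most a fraction $C(\jb x^\gamma/r)^{N-1}$ of the volume of $B_r(x)$. By \eqref{capmu}, a compact subset $K$ of a closed ball with equilibrium measure $\mu$ satisfies $\Capa(K)\ge\mu(K)$. Since $\mu$ is absolutely continuous, scaling shows that $\theta(x,r)\ge\frac12$ once this fraction is small enough. Hence $\rho(x)\le C\jb x^\gamma$ in $\Omega$. On the other hand, if $x_N$ is large and $|x'|<\frac12x_N^\gamma$, then $B_{cx_N^\gamma}(x)\subset\Omega$, so $\rho(x)\ge c\jb x^\gamma$.

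Consequently, for $0<p<1$, condition $(i)$ is equivalent to
$$\int_1^\infty t^{\frac{2\alpha\gamma}{1-p}+\gamma(N-1)-N-2\alpha}\,dt=\infty,\qquad\text{that is,}\qquad \frac{2\alpha\gamma}{1-p}\ge2\alpha+(N-1)(1-\gamma).$$
Condition $(ii)$ holds because $\Omega$ contains arbitrarily large balls. For $1<p<p_F$, condition $(iii)$ is equivalent to $2\alpha\gamma p>(N+2\alpha)(p-1)$, that is, to $p<\frac{N+2\alpha}{N+2\alpha(1-\gamma)}$. This threshold is smaller than $p_F$, so all larger exponents are covered by monotonicity in $p$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BB} R. Ba\~nuelos and K. Bogdan, Symmetric stable processes in cones, Potential Anal. 21 (2004), 263--288.

\bibitem{BDG} I. Birindelli, L. Du and G. Galise, Liouville results for semilinear integral equations with conical diffusion, arXiv:2406.12720.

\bibitem{BQ} R. Biswas and A. Quaas, Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity, arXiv:2611.07157.

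\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Markov Processes and Potential Theory, Academic Press, 1968.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, Ann. Probab. 38 (2010), 1901--1923.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions, Probab. Theory Related Fields 140 (2008), 345--381; arXiv:math/0607561.

\bibitem{BT} F. Bozzola and M. Talluri, Maz'ya-type bounds for sharp constants in fractional Poincar\'e--Sobolev inequalities, arXiv:2508.15564.

\bibitem{BC} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{BK} H. Brezis and S. Kamin, Sublinear elliptic equations in $\R^n$, Manuscripta Math. 74 (1992), 87--106.

\bibitem{Ch} H. Chen, Liouville theorem for the fractional Lane-Emden equation in unbounded domain, arXiv:1612.01071.

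\bibitem{Cg} H. Cheng, Volume criteria for nonexistence of positive fractional Lane--Emden supersolutions, arXiv:2611.39714.

\bibitem{FQ} P. Felmer and A. Quaas, Fundamental solutions and Liouville type theorems for nonlinear integral operators, Adv. Math. 226 (2011), 2712--2738.

\bibitem{GSV} A. Grigor'yan, Y. Sun and I. Verbitsky, Superlinear elliptic inequalities on manifolds, J. Funct. Anal. 278 (2020), 108444.

\bibitem{GV} A. Grigor'yan and I. Verbitsky, Pointwise estimates of solutions to nonlinear equations for nonlocal operators, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 721--750.

\bibitem{GHHS} Q. Gu, L. Hao, X. Huang and Y. Sun, Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs, arXiv:2604.24932.

\bibitem{GHS} Q. Gu, X. Huang and Y. Sun, Sharp criteria for nonlocal elliptic inequalities on manifolds, Math. Ann. 394 (2026).

\bibitem{Ja} T. Jakubowski, The estimates for the Green function in Lipschitz domains for the symmetric stable processes, Probab. Math. Statist. 22 (2002), 419--441.

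\bibitem{JS} M. Jleli and B. Samet, Sharp integral Liouville dichotomy for fractional semilinear inequalities, arXiv:2612.14639.

\bibitem{KV} N. J. Kalton and I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{KLW} M. Kim, S.-C. Lee and M. Weidner, Capacitary estimates for solutions to nonlocal Dirichlet problems, arXiv:2608.09503.

\bibitem{KLM} V. Kondratiev, V. Liskevich and V. Moroz, Positive solutions to superlinear second-order divergence type elliptic equations in cone-like domains, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 25--43.

\bibitem{La} N. S. Landkof, Foundations of Modern Potential Theory, Springer, 1972.

\bibitem{MS} V. Maz'ya and M. Shubin, Can one see the fundamental frequency of a drum?, Lett. Math. Phys. 74 (2005), 135--151.

\bibitem{NPQ} G. Nornberg, D. dos Prazeres and A. Quaas, Fundamental solutions and critical Lane--Emden exponents for nonlinear integral operators in cones, J. Funct. Anal. 287 (2024).

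\end{thebibliography}
\end{document}
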